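\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ISym}{\mathrm{InnSym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Symmetries of Singular Transitive Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetries of a smooth distribution for which any two points can be joined by a concatenation of regular singular curves. We show that, modulo the inner symmetries, the infinitesimal symmetries are determined by a finite jet at any point. Hence the symmetry group is a finite dimensional Lie transformation group if and only if there are no nonzero inner symmetries. This answers, for regular singular curves in the smooth category, a question of A.~Agrachev that was recently treated in the real analytic category by B.~Doubrov and I.~Zelenko. We also give a dimension bound for distributions of odd rank, and examples showing that neither the condition on inner symmetries nor the regularity of the curves can be dropped.
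\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deciding when the symmetries of a distribution form a Lie group is a problem that goes back to S.~Lie and \'E.~Cartan. The symmetries of a contact or an Engel distribution depend on arbitrary functions, whereas a distribution with growth vector $(2,3,5)$ has at most $14$ independent infinitesimal symmetries \cite{cartan}. Tanaka's prolongation procedure \cite{tanaka} explains the difference in local algebraic terms, see also \cite{kruglikov}. Control theory suggests another explanation, based on singular curves. A contact distribution has no nonconstant singular curves, those of an Engel distribution form a single foliation, and a $(2,3,5)$-distribution has one in every admissible direction. These curves were used in \cite{zelenko,DZ09} to construct invariants and canonical frames for distributions of rank two.

A distribution is called \emph{singular transitive} if any two points can be joined by a concatenation of singular curves. Problem V in Agrachev's list \cite{agrachev} asks whether the symmetry group of such a distribution is a finite dimensional Lie group. The closest earlier result is due to Doubrov and Zelenko \cite{DZ26}. They proved that a \emph{real analytic} distribution which is controllable by regular singular curves has a finite dimensional algebra of symmetries. Their proof extends Tanaka's finiteness criterion to generalized pseudo-product structures, and is carried out on an open set where a bracket generating condition holds and the prolongations have constant dimensions. For a smooth distribution, information on one open set says nothing a priori about the rest of the manifold. Moreover, controllability no longer implies a bracket generating condition.

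In this paper we settle the question for smooth distributions and regular singular curves. The analytic statement turns out to be false in this setting, and it can fail for only one reason, the presence of \emph{inner} symmetries, that is, infinitesimal symmetries tangent to the distribution. Our first main result, Theorem~\ref{th:main}, says that $\Sym(\D)/\ISym(\D)$ is always finite dimensional. It follows that the symmetry group is a Lie transformation group exactly when $\ISym(\D)=0$. Nothing is assumed about the growth vector or the symbol of $\D$, and curves of Martinet type are allowed. The result is global: it applies to distributions whose local symmetry algebras are infinite dimensional on an open set. For distributions of odd rank $k$ on an $n$-manifold, the $n$-jet at any point determines a symmetry modulo inner ones, and the quotient has dimension at most $(n-k)\binom{2n}{n}$. Our second main result, Theorem~\ref{th:group}, shows under pointwise nondegeneracy hypotheses that the symmetry group is a Lie group in its natural topology, and that its elements are determined by finite jets. Finally, if arbitrary singular curves are allowed, the answer to Agrachev's question is negative even for an indecomposable Carnot group without inner symmetries.

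The method comes from the work of Chitour, Godoy Molina and Kokkonen on the rolling model \cite{CGK}. They single out the inner symmetries as a source of infinite dimensionality. They then bound the space of symmetries tangent to the fibers over one of the rolling manifolds as follows \cite[Theorem 4.2]{CGK}: along a geodesic such a symmetry is a Jacobi field, so its initial data can be carried over a whole orbit along broken geodesics. We replace geodesics by singular curves. The Jacobi data at the end of one arc then no longer determine those at the start of the next. We therefore transport jets of all orders, and show that a corner costs only finitely many derivatives. This bookkeeping resembles the Segre set method of CR geometry \cite{BER}, and our passage from jets to a Lie group follows the pattern of \cite{BRWZ}. The use of the space of abnormal extremals is taken from \cite{zelenko,DZ09,DZ26}.

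Section~\ref{sec:not} fixes the terminology and defines regular singular curves. In Section~\ref{sec:transport} we follow an infinitesimal symmetry along one curve and through one corner. Section~\ref{sec:finite} contains the first main result and the dimension bound, and Section~\ref{sec:group} the second main result. The examples are collected in Section~\ref{sec:ex}.

\section{Notations and terminology}\label{sec:not}

Throughout, $M$ is a connected, second countable smooth manifold of dimension $n$, and $\D\subset TM$ is a smooth distribution of constant rank $k$, with $0<k<n$. If $f$ is a smooth function or a smooth section of a vector bundle, $\ord_yf\in\{0,1,\dots,\infty\}$ denotes its order of vanishing at $y$.

\begin{definition}
The group of diffeomorphisms of $M$ preserving $\D$ is denoted by $\Aut(\D)$. We write $\Sym(\D)$ for the Lie algebra of vector fields $X$ with $[X,\Gamma(\D)]\subset\Gamma(\D)$. The elements of the ideal $\ISym(\D)=\Sym(\D)\cap\Gamma(\D)$ are called \emph{inner}. A vector $v\in\D|_y$ is a \emph{Cauchy vector} if it lies in the kernel of the Levi form $\D|_y\times\D|_y\to T|_yM/\D|_y$ induced by the Lie bracket.
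\end{definition}

For a vector field $X$, let $\ol X$ be the induced section of $TM/\D$. Thus $X\in\Sym(\D)$ is inner if and only if $\ol X=0$.

\begin{remark}\label{rem:inner}
The inner symmetries are the sections of $\D$ all of whose values are Cauchy vectors, so they form a $C^\infty(M)$-module, cf.\ \cite[Remark 3.5]{CGK}. If this module is nonzero, it contains an infinite dimensional space of compactly supported vector fields.
\end{remark}

Let $\pi\colon T^*M\to M$ be the projection and $\sigma$ the differential of the Liouville form. For a vector field $Y$, put $h_Y(\lambda)=\langle\lambda,Y\rangle$ and let $\hat Y$ be its cotangent lift. Then
\[
i_{\hat Y}\sigma=-\dd h_Y,\qquad \hat Yh_Z=h_{[Y,Z]},\qquad \pi_*\hat Y=Y .
\]
The cotangent lift of a diffeomorphism $\Phi$ is denoted by $\hat\Phi$.

Let $\D^\perp\subset T^*M$ be the annihilator of $\D$. For $\lambda\in\D^\perp|_y$, define a skew-symmetric form on $\D|_y$ by $\omega_\lambda(Y,Z)=\langle\lambda,[Y,Z]\rangle$, and let $N_\lambda$ be its kernel. If $X_1,\dots,X_k$ is a local frame of $\D$, the $\sigma$-orthogonal of $T|_\lambda\D^\perp$ is spanned by the $\hat X_i|_\lambda$. Hence the kernel of $\sigma|_{\D^\perp}$ at $\lambda$ is
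\[
\hat N_\lambda=\Big\{\sum_i v_i\hat X_i|_\lambda\ \Big|\ \sum_i v_iX_i|_y\in N_\lambda\Big\},
\]
and $\pi_*$ maps it isomorphically onto $N_\lambda$. An \emph{abnormal extremal} is an absolutely continuous curve in $\D^\perp\setminus0$ whose velocity lies in $\hat N$ almost everywhere. Its projection to $M$ is a \emph{singular curve}, see \cite{hsu}.

When $k$ is even, let $P(\lambda)$ be the Pfaffian of the matrix $(\omega_\lambda(X_i,X_j))$. This is a function on $\D^\perp$, polynomial on the fibers, which is defined locally and up to a nowhere vanishing factor.

\begin{definition}\label{def:reg}
Let $W^0$ be the set of $\lambda\in\D^\perp\setminus0$ near which $\dim N$ is constant and positive. If $k$ is even, let
\[
W^1=\{\lambda\in\D^\perp\setminus0\ |\ P(\lambda)=0,\ \dd P|_{\hat N_\lambda}\neq0\},
\]
and let $W^1=\emptyset$ if $k$ is odd. An abnormal extremal contained in $W^0$ or in $W^1$ is called \emph{regular}, and so is its projection. We say that $\D$ is \emph{regularly transitive} if any two points of $M$ can be joined by a finite concatenation of regular singular curves.
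\end{definition}

\begin{remark}
For $k=2$, one has $W^1=(\D^{(2)})^\perp\setminus(\D^{(3)})^\perp$, where $\D^{(j)}$ is the derived flag, and its extremals are the regular abnormal extremals of \cite{LS}. For $k$ odd, $W^0$ is open and dense in $\D^\perp$ and contains every $\lambda\ne0$ with $\dim N_\lambda=1$. In general the definition is modeled on the minimal order condition of \cite{CJT}, imposed at all times. We also allow kernels of higher dimension in $W^0$.
\end{remark}

\begin{lemma}\label{le:W}
Let $W$ be $W^0$ or $W^1$. Then $W$ is a submanifold of $\D^\perp$, preserved by the lifts of all local diffeomorphisms preserving $\D$. The kernel $K$ of $\sigma|_W$ has locally constant rank and equals $\hat N\cap TW$. Moreover, $\pi(W^0)\cap\pi(W^1)=\emptyset$.
\end{lemma}

\begin{proof}
The invariance is clear from the definition, and so are the claims on the open set $W^0$. The differential of the Pfaffian vanishes at matrices of corank at least $4$. Hence $\dim N=2$ at $\lambda\in W^1$ and at all nearby zeros of $P$. It follows that $W^1$ is a hypersurface of $\D^\perp$, open in $\{P=0\}$. Since $T|_\lambda\D^\perp=T|_\lambda W^1+\hat N_\lambda$, the kernel of $\sigma|_{W^1}$ is the line $\hat N_\lambda\cap T|_\lambda W^1$.

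If $k$ is even and $\lambda\in W^0$, then $P$ vanishes near $\lambda$. Being polynomial on the fibers, it vanishes over a neighborhood of $\pi(\lambda)$, so $\pi(\lambda)\notin\pi(W^1)$.
\end{proof}

As the kernel of a closed form, $K$ is integrable. The regular extremals in $W$ are the absolutely continuous curves tangent to $K$, and each of them stays in one leaf. The last claim of the lemma shows that, if $\D$ is regularly transitive, one of the sets $W^0,W^1$ is empty and the other projects onto $M$. From now on $W$ denotes one of these two sets, the nonempty one when $\D$ is regularly transitive. Its fiber over $y$ is written $W|_y$.

\section{Symmetries along Singular Curves}\label{sec:transport}

\subsection{Transport along an Extremal}

To $X\in\Sym(\D)$ we attach the function $F_X=h_X|_W$. Since $W\subset\D^\perp$, it depends only on $\ol X$. That $F_X$ is a first integral is a case of Noether's theorem. The useful point is that $\ol X$ can be recovered from it with one derivative.

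\begin{proposition}\label{pr:transport}
Let $X\in\Sym(\D)$.
\begin{itemize}
\item[(i)] The function $F_X$, and also $\lambda\mapsto\ord_\lambda F_X$, is constant on each leaf of $K$.
\item[(ii)] For all $\lambda\in W$,
\[
\ord_{\pi(\lambda)}\ol X\ \le\ \ord_\lambda F_X\ \le\ \ord_\lambda\big(\ol X\circ\pi|_W\big)+1 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The local flow of $X$ preserves $\D$, so $\hat X$ is tangent to $W$ by Lemma~\ref{le:W}. Therefore
\begin{equation}\label{eq:ham}
\dd F_X=-i_{\hat X}(\sigma|_W),
\end{equation}
and $\dd F_X$ vanishes on $K$. In a foliated chart $F_X$ is thus a function of the transversal coordinates alone, which proves (i).

The first inequality in (ii) follows from $F_X(\lambda)=\langle\lambda,\ol X\rangle$. For the second, note that $\sigma|_W$ identifies the vector bundle $TW/K$ with the annihilator of $K$ in $T^*W$. Since $\pi_*K\subset\D$, the map $\pi_*$ induces a bundle map $TW/K\to\pi^*(TM/\D)$. By \eqref{eq:ham}, we get $\ol X\circ\pi|_W=B(\dd F_X)$ for a smooth bundle map $B$, and the inequality follows.
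\end{proof}

\begin{remark}
Along a regular extremal, $\hat X$ is the variation field of a family of regular extremals, that is, a Jacobi field. By \eqref{eq:ham}, its class modulo $K$ is equivalent to $\dd F_X$. The higher derivatives of $F_X$ carry the same information for all the neighboring extremals.
\end{remark}

\subsection{Passing a Corner}

At a corner of a concatenation, one jumps from a covector $\lambda\in W|_y$ to another covector $\mu\in W|_y$. If $\pi|_W$ is a submersion at $\lambda$, Proposition~\ref{pr:transport} shows that this costs at most one order of vanishing. In $W^1$, however, $\pi|_W$ need not be a submersion, and its image may lie in a hypersurface, as for the Martinet distribution. Put
\[
\Sigma=\{y\in\pi(W^1)\ |\ P\equiv0\text{ on }\D^\perp|_y\}.
\]
The set of all $y$ with $P\equiv0$ on $\D^\perp|_y$ is closed. No point of $\Sigma$ is interior to it, because $\dd P\ne0$ on $W^1$. Hence $\Sigma$ is nowhere dense.

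\begin{lemma}\label{le:alt}
Let $\lambda\in W^1$ and $y=\pi(\lambda)$. At least one of the following holds.
\begin{itemize}
\item[(a)] There is an integer $s\ge1$ such that $\ord_\lambda(f\circ\pi|_{W^1})\le s\ord_yf$ for every smooth function $f$ defined near $y$.
\item[(b)] One has $y\in\Sigma$, and $\ord_\mu F_X\ge\ord_\lambda F_X-1$ for all $\mu\in W^1|_y$ and $X\in\Sym(\D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\xi\in\hat N_\lambda$ with $\dd P(\xi)\ne0$, and set $v=\pi_*\xi\ne0$. Take a local section of $\D^\perp$ through $\lambda$ whose differential sends $v$ to $\xi$, and complete it to a local frame of $\D^\perp$. Let $p$ be the corresponding linear coordinates on the fibers. Take coordinates $(t,u)\in\R\times\R^{n-1}$ centered at $y$ with $\partial_t|_y=v$. Then $\lambda=(0,0,p_0)$ and $\partial_tP(\lambda)\ne0$. Thus $W^1$ is, near $\lambda$, a graph
\[
t=\varphi(u,p).
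\]
Replacing $t$ by $t-\varphi(u,p_0)$, we may assume that $\varphi(u,p_0)\equiv0$.

Suppose first that $\varphi$ has finite order $s$ at $(0,p_0)$, and let $\varphi_s$ be its leading homogeneous part in the variables $(u,p-p_0)$. This polynomial is nonzero and vanishes for $p=p_0$, so it depends on $p$. Hence the image of $(u,p)\mapsto(\varphi_s(u,p),u)$ has nonempty interior. Give $t$ the weight $s$ and the variables $u$ the weight $1$. If $\ord_yf$ is finite, let $f_w$ be the part of lowest weight $w$ in the Taylor series of $f$. Then $w\le s\ord_yf$, and
\[
f(\varphi(u,p),u)=f_w(\varphi_s(u,p),u)+\text{terms of order}>w .
\]
The first term on the right is a nonzero homogeneous polynomial of degree $w$. This proves (a).

Suppose now that $\varphi$ has infinite order at $(0,p_0)$. From $P(\varphi(u,p),u,p)=0$ we see that $P(0,u,p)$ has infinite order at $(0,p_0)$. For every multi-index $\alpha$, the polynomial $p\mapsto\partial_u^\alpha P(0,0,p)$ is then identically zero. So $P(0,u,p)$ has infinite order at $(0,p_1)$ for \emph{every} $p_1$, and in particular $y\in\Sigma$.

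Let $\mu=(0,0,p_1)\in W^1|_y$. Since $\dd P|_\mu\ne0$, we must have $\partial_tP(\mu)\ne0$. Writing $P=P(0,u,p)+tQ$ with $Q(\mu)\ne0$, we find that $W^1$ is, near $\mu$, the graph of a function of $(u,p)$ of infinite order at $(0,p_1)$. Consequently, both at $\lambda$ and at $\mu$, the Taylor series of $F_X$ in the coordinates $(u,p)$ is that of
\[
\langle p,\ol X(0,u)\rangle .
\]
If this function has order at least $m+1$ at $(0,p_0)$, differentiation in $p$ shows that $\ol X(0,u)$ has order at least $m$ at $u=0$. The function then has order at least $m$ at $(0,p_1)$. This proves (b).
\end{proof}

\begin{proposition}\label{pr:corner}
Let $\lambda\in W$ and $y=\pi(\lambda)$. There is an integer $s\ge1$ with the following property. If $X\in\Sym(\D)$, $m\ge1$ and $\ord_\lambda F_X\ge sm+1$, then $\ord_\mu F_X\ge m$ for all $\mu\in W|_y$. If in addition $y\notin\Sigma$, then $\ord_y\ol X\ge m$.
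\end{proposition}

\begin{proof}
In case (b) of Lemma~\ref{le:alt}, take $s=1$. Otherwise the inequality in (a) holds, with $s=1$ when $W=W^0$. Apply it to the components of $\ol X$. By Proposition~\ref{pr:transport}(ii),
\[
sm\le\ord_\lambda(\ol X\circ\pi|_W)\le s\ord_y\ol X .
\]
Hence $m\le\ord_y\ol X\le\ord_\mu F_X$.
\end{proof}

\section{Finite Dimensionality}\label{sec:finite}

\subsection{The General Case}

We first combine the results of the previous section along a concatenation.

\begin{proposition}\label{pr:chain}
Assume that $\D$ is regularly transitive. For all $x\in M$ and $y\in M\setminus\Sigma$ there is an integer $m(x,y)$ such that every $X\in\Sym(\D)$ with $\ord_x\ol X\ge m(x,y)$ satisfies $\ol X|_y=0$.
\end{proposition}

\begin{proof}
We may assume that $x\ne y$. Choose $\lambda_i,\lambda_i'\in W$, $i=1,\dots,l$, such that $\lambda_i$ and $\lambda_i'$ lie on the same leaf of $K$ and
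\[
\pi(\lambda_1)=x,\qquad\pi(\lambda_i')=\pi(\lambda_{i+1}),\qquad\pi(\lambda_l')=y .
\]
Let $s_i$ be the integer attached to $\lambda_i'$ by Proposition~\ref{pr:corner}. Define $m_{l+1}=1$ and $m_i=s_im_{i+1}+1$, and suppose that $\ord_x\ol X\ge m_1$. Then $\ord_{\lambda_1}F_X\ge m_1$. Using Propositions~\ref{pr:transport}(i) and~\ref{pr:corner} in turn, we get $\ord_{\lambda_i'}F_X\ge m_i$ for every $i$. The last claim of Proposition~\ref{pr:corner} gives $\ord_y\ol X\ge1$.
\end{proof}

Following Palais, we call a group $G$ of diffeomorphisms a \emph{Lie transformation group} if it has a finite dimensional Lie group structure for which the action is smooth and the Lie algebra consists of all the complete vector fields with flow in $G$. No bound on the number of components is imposed. By Palais' theorem \cite[Theorem I.3.1]{kobayashi}, this is the case as soon as those vector fields generate a finite dimensional Lie algebra. We can now prove the first main result.

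\begin{theorem}\label{th:main}
Let $\D$ be a smooth, regularly transitive distribution. For every $x\in M$ there is an integer $m$ such that every $X\in\Sym(\D)$ with $\ord_x\ol X\ge m$ is inner. In particular,
\[
\dim\big(\Sym(\D)/\ISym(\D)\big)<\infty,
\]
and the following are equivalent:
\begin{itemize}
\item[(i)] $\ISym(\D)=0$;
\item[(ii)] $\Sym(\D)$ is finite dimensional;
\item[(iii)] $\Aut(\D)$ is a Lie transformation group.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $x$. For each integer $m$, let $A_m$ be the set of $y\in M$ such that $\ol X|_y=0$ for all $X\in\Sym(\D)$ with $\ord_x\ol X\ge m$. These sets are closed. By Proposition~\ref{pr:chain}, they cover the nonempty open set $M\setminus\ol\Sigma$. By Baire's theorem, some $A_m$ has an interior point $x'$.

Let $X\in\Sym(\D)$ satisfy $\ord_x\ol X\ge m$. Then $\ol X$ vanishes near $x'$, so $\ord_{x'}\ol X=\infty$. Proposition~\ref{pr:chain}, applied this time from $x'$, shows that $\ol X$ vanishes on the dense set $M\setminus\Sigma$. Thus $X$ is inner.

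It follows that $\Sym(\D)/\ISym(\D)$ embeds in the space of $(m-1)$-jets at $x$ of sections of $TM/\D$. This also shows that (i) implies (ii). Palais' theorem shows that (ii) implies (iii), and Remark~\ref{rem:inner} that (iii) implies (i).
\end{proof}

\subsection{A Uniform Bound}

The integer $m$ above depends on $\D$ and on $x$. It can be chosen in terms of $n$ alone when $W$ is open in a vector subbundle $E$ of $\D^\perp$. This covers $W=W^0$, and so all distributions of odd rank, with $E=\D^\perp$. It also covers distributions of rank two for which $\D^{(2)}$ has rank three everywhere, with $E=(\D^{(2)})^\perp$. Let $\zeta_X$ be the section of $E^*$ defined by $X$, so that $F_X(\lambda)=\langle\lambda,\zeta_X\rangle$.

\begin{theorem}\label{th:bound}
Assume that $\D$ is regularly transitive and that $W$ is open in a subbundle $E\subset\D^\perp$ of rank $e$. If $X\in\Sym(\D)$ is not inner, then $\ord_x\zeta_X\le n$ at every $x\in M$. Consequently,
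\[
\dim\big(\Sym(\D)/\ISym(\D)\big)\le e\binom{2n}{n}\le(n-k)\binom{2n}{n}.
\]
\end{theorem}

\begin{proof}
Write $\zeta=\zeta_X$, $F=F_X$ and $Z_r=\{y\ |\ \ord_y\zeta\ge r\}$. Since $F$ is linear on the fibers of $E$, we have the following three facts.
\begin{itemize}
\item[(1)] If $y\in Z_r$, then $F$ has order at least $r$ at all points of $W|_y$.
\item[(2)] If $F$ has order at least $r$ at one point of $W|_y$, then $y\in Z_{r-1}$.
\item[(3)] If $F$ has order at least $r$ on a nonempty open subset of $W|_y$, then $y\in Z_r$.
\end{itemize}

Suppose that $Z_{n+1}\ne\emptyset$. For $0\le r\le n+1$, let $d_r$ be the largest dimension of a nonempty embedded submanifold contained in $Z_r$. Then $n=d_0\ge d_1\ge\dots\ge d_{n+1}\ge0$, so $d_r=d_{r-1}=:d$ for some $r\ge1$. Let $\mathcal S\neq\emptyset$ be the union of the $d$-dimensional submanifolds contained in $Z_r$. We claim that a regular singular curve starting in $\mathcal S$ ends in $\mathcal S$.

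Let $S\subset Z_r$ be a $d$-dimensional submanifold, let $\lambda\in W$ lie over $S$, and let $\lambda'$ be on the leaf of $\lambda$. Composing translations in foliated charts, we obtain a diffeomorphism $\phi$ between neighborhoods of $\lambda$ and $\lambda'$ in $W$, with $\phi(\lambda)=\lambda'$ and $F\circ\phi=F$. Let $H$ be the image under $\phi$ of a small neighborhood of $\lambda$ in $W\cap\pi^{-1}(S)$. It is a submanifold of dimension $d+e$. By (1), $F$ has order at least $r$ at all its points, so $\pi(H)\subset Z_{r-1}$ by (2). Since $d_{r-1}=d$, the rank of $\pi|_H$ is everywhere at most $d$. It is also at least $d$, because the fibers of $W$ have dimension $e$. By the constant rank theorem, $H$ coincides near $\lambda'$ with $W\cap\pi^{-1}(S')$, where $S'$ is a $d$-dimensional submanifold through $\pi(\lambda')$. After shrinking $S'$, (3) gives $S'\subset Z_r$. This proves the claim.

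By transitivity $\mathcal S=M$, so $\zeta=0$ and $F=0$. As $\pi(W)=M$, Proposition~\ref{pr:transport}(ii) shows that $X$ is inner. Finally, the space of $n$-jets at a point of sections of $E^*$ has dimension $e\binom{2n}{n}$.
\end{proof}

\section{Lie Group Structure}\label{sec:group}

Theorem~\ref{th:main} does not describe the topology of $\Aut(\D)$ or its other components. For this we need a nonlinear version of Section~\ref{sec:transport}. Let $W'$ be the open subset of $W$ where $\pi|_W$ is a submersion. It is preserved by $\Aut(\D)$. In this section we assume that
\begin{itemize}
\item[(H1)] $\D$ has no nonzero Cauchy vector;
\item[(H2)] any two points of $M$ can be joined by a concatenation of projections of abnormal extremals contained in $W'$.
\end{itemize}
If $k$ is odd, then $W'=W$. The same holds for $k=2$ under (H1), since $P$ is then a nonzero linear function on each fiber. In these cases (H2) is just regular transitivity.

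Let $\tilde\D=(\pi|_{W'})_*^{-1}\D$, a distribution on $W'$ containing $K$. Consider a foliated chart $U\cong A\times B$ in $W'$, where $A,B$ are open balls and the plaques of $K$ are the sets $\{a\}\times B$. Let $q\colon U\to A$ be the projection, and define a map into the Grassmann bundle of $A$ by
\[
\iota\colon U\to\mathrm{Gr}(TA),\qquad\iota(\nu)=q_*\tilde\D|_\nu .
\]

\begin{lemma}\label{le:imm}
The map $\iota$ is an immersion.
\end{lemma}

\begin{proof}
Let $\xi\in\ker\dd\iota|_\nu$. Since $\iota$ covers $q$, we have $\xi\in K$. Extend $\xi$ to a constant vector field on $A\times B$. As $\tilde\D=\iota\oplus TB$ in this chart, the equation $\dd\iota(\xi)=0$ says that $[\xi,\eta]|_\nu\in\tilde\D$ for all sections $\eta$ of $\tilde\D$. The Levi form of $\tilde\D$ is the pullback of that of $\D$, and $\pi_*\tilde\D=\D$. Hence $\pi_*\xi$ is a Cauchy vector, and it vanishes by (H1). Since $\pi_*$ is injective on $K$, we get $\xi=0$.
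\end{proof}

We can thus fix a countable cover of $W'$ by charts in which $\iota$ is an embedding. In each of them, $\iota$ has a smooth left inverse $\rho$, defined on a neighborhood of $\iota(U)$ and with values in $U$. Let $\Phi\in\Aut(\D)$ and suppose that $\nu,\hat\Phi(\nu)\in U$. Since $\hat\Phi$ preserves $K$ and $\tilde\D$, its germ at $\nu$ induces a germ $\psi$ of diffeomorphism of $A$ at $q(\nu)$, and $\iota\circ\hat\Phi=\psi_*\circ\iota$. Therefore
\begin{equation}\label{eq:recover}
\hat\Phi=\rho\circ\psi_*\circ\iota\qquad\text{near }\nu .
\end{equation}

\begin{lemma}\label{le:step}
Let $\mu,\mu'$ lie in one plaque of $U$, and let $r\ge0$. Consider the triples $(\nu,\nu',\alpha)$, where $\nu,\nu'$ lie in a common plaque of $U$ and $\alpha\in J^{r+2}(M,M)$ has source $\pi(\nu)$. There is a smooth map $\Theta$ into $J^r(M,M)$, defined on a neighborhood of $(\mu,\mu',j^{r+2}_{\pi(\mu)}\id)$, such that
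\[
j^r_{\pi(\nu')}\Phi=\Theta\big(\nu,\nu',j^{r+2}_{\pi(\nu)}\Phi\big)
\]
for every $\Phi\in\Aut(\D)$ for which the right-hand side is defined.
\end{lemma}

\begin{proof}
The jet $\alpha$ determines the $(r+1)$-jet at $\nu$ of a cotangent lift. Restrict this jet to the slice $A\times\{b\}$ through $\nu$. Then compose it with a fixed local retraction of $T^*M$ onto $U$, and with $q$. The result is an invertible $(r+1)$-jet $\beta$ of a map $A\to A$ at $q(\nu)$, which depends smoothly on $(\nu,\alpha)$. Let $\varsigma$ be a local section of $\pi|_U$ through $\nu'$, depending smoothly on $\nu'$. Define $\Theta(\nu,\nu',\alpha)$ as the $r$-jet at $\pi(\nu')$ of
\[
\pi\circ\rho\circ\beta_*\circ\iota\circ\varsigma .
\]

Let $\nu_t$, $t\in[0,1]$, be the segment from $\nu$ to $\nu'$, and let $U_0\subset U$ be a compact neighborhood of the segment from $\mu$ to $\mu'$. Shrink the domain of $\Theta$ so that the lift of $\alpha$ sends $\nu$ into the domain of the retraction, and so that $\rho(\beta_*\iota(\nu_t))$ is defined and lies in $U_0$ for all $t$. This is possible because the latter point equals $\nu_t$ when $\alpha$ is a jet of the identity. We may also assume that the lift of $\alpha$ sends $\nu$ into an open set of $T^*M$ whose intersection with $W'$ lies in $U$.

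Now suppose that $\alpha$ is the jet of $\Phi\in\Aut(\D)$. Then $\hat\Phi(\nu)\in U$, and $\beta$ is the jet of the germ $\psi$ induced at $\nu$. Let $I$ be the largest subinterval of $[0,1]$ containing $0$ on which $\hat\Phi(\nu_t)\in U$. It is relatively open. The germ induced by $\hat\Phi$ at $\nu_t$ is locally constant in $t\in I$, hence equal to $\psi$. By \eqref{eq:recover}, $\hat\Phi(\nu_t)\in U_0$ for $t\in I$, so $I$ is also closed. Thus \eqref{eq:recover} holds at $\nu'$ with the same germ $\psi$. Since $\pi\circ\hat\Phi\circ\varsigma=\Phi$, the formula follows.
\end{proof}

For a sequence $U_1,\dots,U_l$ of our charts, a \emph{chain} is a tuple $c=(\nu_1,\nu_1',\dots,\nu_l,\nu_l')$ such that $\nu_i,\nu_i'$ lie in a common plaque of $U_i$ and $\pi(\nu_i')=\pi(\nu_{i+1})$. Since $\pi|_{W'}$ is a submersion, the chains form a manifold, on which $e_0(c)=\pi(\nu_1)$ and $e_1(c)=\pi(\nu_l')$ are submersions. By (H2), any two points are the ends of a chain. Composing the maps of Lemma~\ref{le:step} along a chain $c_0$, we obtain smooth maps $\Theta_r$ such that
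\begin{equation}\label{eq:chain}
j^r_{e_1(c)}\Phi=\Theta_r\big(c,j^{r+2l}_{e_0(c)}\Phi\big),\qquad\Phi\in\Aut(\D),
\end{equation}
whenever $c$ is close to $c_0$ and the jet on the right is close to that of the identity.

We give $\Aut(\D)$ the topology of uniform convergence of all derivatives on compact sets.

\begin{proposition}\label{pr:conv}
Every $x\in M$ has a neighborhood $O$ for which there is an integer $m\geq1$ with the following property. If $\Phi_j\in\Aut(\D)$, $x_j\to\tilde x\in O$ and $j^m_{x_j}\Phi_j\to j^m_{\tilde x}\id$, then $\Phi_j\to\id$.
\end{proposition}

\begin{proof}
The chains with $e_0(c)=x$ form countably many manifolds, whose images under $e_1$ cover $M$. By Sard's theorem, $e_1$ is a submersion at some point $c_0$ of one of them. Hence $(e_0,e_1)$ is a submersion at $c_0$, and it has a smooth local section $c(\cdot,\cdot)$ through $c_0$. Put $y_0=e_1(c_0)$ and $m=2l$. By \eqref{eq:chain},
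\[
\Phi(y)=\Theta_0\big(c(x',y),j^m_{x'}\Phi\big)
\]
for $y$ in a neighborhood of $y_0$ and $j^m_{x'}\Phi$ in a neighborhood of $j^m_x\id$. Choose $O$ so that the latter neighborhood contains $j^m_{\tilde x}\id$ for all $\tilde x\in O$. Since $\Theta_0$ is smooth, the hypothesis implies that $\Phi_j\to\id$ with all derivatives near $y_0$.

Now let $y_j\to y$ be any convergent sequence in $M$, and choose a chain $c$ from $y_0$ to $y$. As $e_1$ is a submersion, there are chains $c_j\to c$ with $e_1(c_j)=y_j$ for large $j$. Since $e_0(c_j)\to y_0$, the jets of all orders of $\Phi_j$ at $e_0(c_j)$ tend to those of the identity. By \eqref{eq:chain}, $j^r_{y_j}\Phi_j\to j^r_y\id$ for every $r$. The same is true for every subsequence of $(\Phi_j)$, and this gives uniform convergence on compact sets.
\end{proof}

\begin{theorem}\label{th:group}
Assume (H1) and (H2). Then $\Aut(\D)$, with the above topology, is a finite dimensional Lie group acting smoothly on $M$. For every $x\in M$ there is an integer $m$ such that the elements of $\Aut(\D)$ are determined by their $m$-jets at $x$.
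\end{theorem}

\begin{proof}
Take $O$ and $m$ as in Proposition~\ref{pr:conv}. The second claim follows by applying that proposition to a constant sequence.

Let $\mathcal K$ be a compact neighborhood of $j^m_x\id$ among the invertible $m$-jets with source $x$ and target in $O$. The set
\[
\mathcal V=\{\Phi\in\Aut(\D)\ |\ j^m_x\Phi\in\mathcal K,\ j^m_x\Phi^{-1}\in\mathcal K\}
\]
is a closed neighborhood of the identity. Any sequence in $\mathcal V$ has a subsequence $(\Phi_j)$ for which $j^m_x\Phi_j$ and $j^m_x\Phi_j^{-1}$ both converge. The $m$-jet of $\Phi_i\Phi_j^{-1}$ at $\Phi_j(x)$ is $j^m_x\Phi_i\circ(j^m_x\Phi_j)^{-1}$. By Proposition~\ref{pr:conv}, $\Phi_i\Phi_j^{-1}\to\id$ as $i,j\to\infty$. The same argument for the inverses gives $\Phi_i^{-1}\Phi_j\to\id$.

The group $\Aut(\D)$ is closed in the Polish group of diffeomorphisms of $M$, and a Polish group is complete in its two-sided uniformity \cite[\S1.2]{BK}. Hence $(\Phi_j)$ converges, and $\mathcal V$ is compact. Finally, a locally compact group acting continuously and effectively by diffeomorphisms on a connected manifold is a Lie group, and its action is smooth \cite[Chapter V]{MZ}.
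\end{proof}

\begin{remark}
Other families of abnormal extremals can be treated in the same way. Let $W\subset\D^\perp\setminus0$ be any submanifold preserved by the lifts of local symmetries. Suppose that $\pi|_W$ is a submersion and that the kernel of $\sigma|_W$ has locally constant rank and is contained in $\hat N$. If the extremals in $W$ connect any two points, the proofs of Theorems~\ref{th:main} and~\ref{th:group} apply unchanged, with $s=1$, $\Sigma=\emptyset$ and, for the latter, (H1).
\end{remark}

\section{Sharpness of the Hypotheses}\label{sec:ex}

We use the following test for singular curves. Let $\alpha$ be a nowhere vanishing section of $\D^\perp$, and let $\gamma$ be a curve tangent to $\D$ with $i_{\dot\gamma}\dd\alpha=0$. Then $\alpha\circ\gamma$ is an abnormal extremal. Indeed, in a local frame $\alpha_1=\alpha,\alpha_2,\dots$ of $\D^\perp$ one has $\sigma|_{\D^\perp}=\sum_i(\dd p_i\wedge\alpha_i+p_i\,\dd\alpha_i)$.

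The first two examples belong to one family. Let $a,b$ be smooth functions on $\R$ with $a(t)=t$ and $b(t)=-t^2/2$ for $t\ge1$. On $\R^5$, with coordinates $(x_1,x_2,t,z_1,z_2)$, let $\D_{a,b}$ be the common kernel of
\[
\alpha_1=\dd z_1-x_1\dd x_2,\qquad\alpha_2=\dd z_2-a(t)\dd x_1-\big(\tfrac12x_1^2+b(t)\big)\dd x_2 .
\]
It is spanned by $T=\partial_t$ and
\[
X_1=\partial_{x_1}+a\,\partial_{z_2},\qquad X_2=\partial_{x_2}+x_1\partial_{z_1}+\big(\tfrac12x_1^2+b\big)\partial_{z_2}.
\]

\begin{lemma}\label{le:family}
The distribution $\D_{a,b}$ is bracket generating and regularly transitive.
\end{lemma}

\begin{proof}
The first claim follows from $[X_1,X_2]=\partial_{z_1}+x_1\partial_{z_2}$ and $[X_1,[X_1,X_2]]=\partial_{z_2}$. We have $i_T\dd\alpha_1=0$ everywhere. On $\{t>1\}$, the field $V=x_1T+X_2+tX_1$ satisfies $i_V\dd\alpha_2=0$. The restrictions of $\dd\alpha_1$ and $\dd\alpha_2$ to $\D_{a,b}$ are nonzero on these respective domains, so their kernels are lines. Hence the integral curves of $T$, and those of $V$ in $\{t>1\}$, are regular singular curves.

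On $\{t>1\}$ one has $[T,V]=X_1$, so $T$ and $V$ are bracket generating there. By the Chow--Rashevskii theorem, their integral curves connect any two points of this set. Every other point is joined to it by an integral curve of $T$.
\end{proof}

\begin{example}
Take $a=b=0$ for $t\le0$. On $\{t<0\}$, the field $T$ commutes with $X_1$ and $X_2$. Thus $fT$ is an inner symmetry for every $f$ with compact support in $\{t<0\}$. So a smooth, bracket generating, regularly transitive distribution can have an infinite dimensional symmetry group, even when only extremals with $\dim N=1$ are used. In particular, analyticity cannot simply be removed from the result of \cite{DZ26}.
\end{example}

\begin{example}
Take $a(t)=t$ for all $t$, and $b=0$ for $t\le0$. The brackets $[X_1,X_2]$ and $[T,X_1]=\partial_{z_2}$ are everywhere independent modulo $\D_{a,b}$, so (H1) holds. By Theorem~\ref{th:group}, $\Aut(\D_{a,b})$ is a Lie group. On the other hand, for every smooth function $f$, the field
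\[
f(x_1)\partial_{z_2}+f'(x_1)\partial_t
\]
preserves $\alpha_1$ and $\alpha_2$ on $\{t<0\}$. At each point of this open set, the germs of symmetries therefore form an infinite dimensional algebra, and none of the nonzero germs is inner. The finiteness in Theorem~\ref{th:main} is thus a global property.
\end{example}

We turn to the regularity of the curves. A product of two contact manifolds is singular transitive, because curves that are constant in one factor are singular. The next example shows that this failure is not confined to products.

\begin{example}
On $\R^7$, with coordinates $(x,y,p,q,z,u,w)$, let $\D$ be spanned by
\[
X=\partial_x+p\,\partial_y+q\,\partial_p+q^2\partial_z+w\,\partial_u,\qquad Q=\partial_q,\qquad R=\partial_w .
\]
These fields generate a seven dimensional graded nilpotent Lie algebra, and $\D$ is the horizontal distribution of a Carnot group with growth vector $(3,5,7)$. Since $[Q,X]$ and $[R,X]$ are independent modulo $\D$, there are no nonzero Cauchy vectors. In particular, $\D$ is not locally a product of two distributions of positive rank, as one of them would have rank one.

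The form $\dd y-p\,\dd x$ shows that the integral curves of $Q$ and $R$ are singular. Along an integral curve of $X$, the coordinate $q$ has a constant value $q_0$. The section
\[
\alpha=(\dd z-q^2\dd x)-2q_0(\dd p-q\,\dd x)
\]
of $\D^\perp$ has $\dd\alpha=2(q_0-q)\dd q\wedge\dd x$, which vanishes at the points of the curve. So these curves are singular too, and $\D$ is singular transitive by the Chow--Rashevskii theorem. Nevertheless, $f(x)\partial_u+f'(x)\partial_w$ is a complete infinitesimal symmetry for every smooth $f$. This agrees with Theorem~\ref{th:main}: a nonzero $\omega_\lambda$ has its kernel in the span of $Q$ and $R$, so $x$ is constant along every regular singular curve.
\end{example}

\begin{remark}
The last example has rank three. We do not know whether, in rank two, transitivity by arbitrary singular curves is enough for the conclusion of Theorem~\ref{th:main}.
\end{remark}

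\begin{thebibliography}{99}

\bibitem{agrachev} A. A. Agrachev, \emph{Some open problems}, in: Geometric Control Theory and Sub-Riemannian Geometry, Springer INdAM Ser. 5, Springer, 2014, 1--13.

\bibitem{BER} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, \emph{CR automorphisms of real analytic manifolds in complex space}, Comm. Anal. Geom. 6 (1998), 291--315.

\bibitem{BRWZ} M. S. Baouendi, L. P. Rothschild, J. Winkelmann, D. Zaitsev, \emph{Lie group structures on groups of diffeomorphisms and applications to CR manifolds}, Ann. Inst. Fourier 54 (2004), 1279--1303.

\bibitem{BK} H. Becker, A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{cartan} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1910), 109--192.

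\bibitem{CGK} Y. Chitour, M. Godoy Molina, P. Kokkonen, \emph{Symmetries of the rolling model}, arXiv preprint, January 2013.

\bibitem{CJT} Y. Chitour, F. Jean, E. Tr\'elat, \emph{Genericity results for singular curves}, J. Differential Geom. 73 (2006), 45--73.

\bibitem{DZ09} B. Doubrov, I. Zelenko, \emph{On local geometry of non-holonomic rank 2 distributions}, J. London Math. Soc. 80 (2009), 545--566.

\bibitem{DZ26} B. Doubrov, I. Zelenko, \emph{Generalized pseudo-product structures and finite type distributions via abnormal extremals}, arXiv:2605.12307 (2026).

\bibitem{hsu} L. Hsu, \emph{Calculus of variations via the Griffiths formalism}, J. Differential Geom. 36 (1992), 551--589.

\bibitem{kobayashi} S. Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem{kruglikov} B. Kruglikov, \emph{Finite-dimensionality in Tanaka theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 75--90.

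\bibitem{LS} W. Liu, H. J. Sussmann, \emph{Shortest paths for sub-Riemannian metrics on rank-two distributions}, Mem. Amer. Math. Soc. 118 (1995), no. 564.

\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{tanaka} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\bibitem{zelenko} I. Zelenko, \emph{On variational approach to differential invariants of rank two distributions}, Differential Geom. Appl. 24 (2006), 235--259.

\end{thebibliography}

\end{document}
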